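\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\hb}{\mathsf{b}}
\newcommand{\fl}{\mathsf{s}}
\newcommand{\cy}{\mathsf{c}}
\newcommand{\sh}{\mathsf{t}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\dist}{\mathrm{dist}}
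\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Orientability of noncommutative orbifolds]{Orientability of the noncommutative pillow, cones and isospectral orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that the orientability axiom of Connes distinguishes deformed orbifolds from deformed manifolds. The quotient of a Connes--Landi manifold by a finite group admits a Hochschild orientation cycle if and only if the group acts freely on the undeformed manifold. In particular the smooth noncommutative pillow is not orientable. Quotients of Moyal spaces are treated in a similar way, and this settles the problems on orientation posed by Brzezi\'nski and Sitarz. Deformation does remove the obstruction up to a finite order of differentiability, which is determined exactly for the pillows of all even dimensions. For a parameter of Roth type the pillow of dimension $2m$ has an orientation cycle of class $C^k$ if and only if $k\leq\max(1,m-1)$.
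\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quotient singularities tend to disappear under deformation. The standard illustration is the noncommutative pillow \cite{BEEK}, the quotient of the irrational noncommutative torus by the flip. Its coordinate algebra is homologically smooth \cite{Brz}, and Brzezi\'nski and Sitarz \cite{BS} showed that, like the quantum cones and lens spaces, it has a differential calculus with a strong form of Poincar\'e duality. Since neither kind of smoothness remembers the singular points, they asked whether some finer structure does, and they proposed the {\em orientability axiom} of Connes \cite{Con:gra} as the test. This axiom requires the chirality operator of an $n$-dimensional spectral triple to have the form
$$
\gamma=\sum a_0[D,a_1]\cdots[D,a_n],
$$
where $\sum a_0\ot\cdots\ot a_n$ is a Hochschild cycle. It is the source of local coordinates in the reconstruction theorem \cite{Con:spe}. It holds for the isospectral deformations of manifolds \cite{CL}, \cite[Theorem~9]{CDV}, and Rennie and V\'arilly \cite{RV} proved that it fails for classical orbifolds.

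The evidence collected in \cite{BS} points both ways. For the pillow and for the Moyal cone of order two, $\gamma$ is expressed there through explicit Hochschild chains, which is impossible in the classical case. These chains are not cycles, however. Whether the pillow has an orientation cycle was left open in \cite[Section~3.3]{BS}, and whether the Moyal cone of order $N$ has a chain, or a cycle, was left open in \cite[Section~4.2]{BS}. Orientations on quotients of $\theta$-deformations, such as the noncommutative Bieberbach manifolds \cite{OS}, were anticipated but not constructed. We answer these questions as instances of general criteria. The first one is the following.\medskip

\noindent{\bf Theorem~A.} {\em Let $M_\theta$ be a Connes--Landi deformation of a closed connected oriented Riemannian manifold $M$. Let $G$ be a finite group of orientation preserving isometries of $M$ that normalises the torus action and preserves $\theta$. For every $\theta$, the quotient spectral triple $M_\theta/G$ is orientable if and only if $G$ acts freely on $M$.}\medskip

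Theorem~A holds both for the form of the axiom used in \cite{BS} and for the weaker form in \cite{Con:gra}, which allows coefficients from the opposite algebra. For $\theta=0$ it is the theorem of Rennie and V\'arilly. Their argument evaluates differentials at a singular point, whereas the deformed algebra may have no points, and the group may act freely on it in the sense of Galois theory. We show that each fixed point survives as a twisted trace, and that this trace kills all invariant Hochschild cycles of top degree. In the non-compact case the criterion takes a different form.\medskip

\noindent{\bf Theorem~B.} {\em For every finite group $G\subset U(m)$, the chirality operator of the Moyal cone $\CC^m_\kappa/G$ is the image of a Hochschild chain with polynomial entries. It is the image of such a cycle if and only if every element of $G$ has the eigenvalue $1$. In particular all the cones $\CC_\kappa/\ZZ_N$, $N\geq2$, have a chain and none of them has a polynomial cycle.}\medskip

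Classically the obstruction involves only first derivatives, so it rules out cycles of class $C^1$. The twisted trace that replaces it is an unbounded functional, and so one may ask how many derivatives are needed to detect the singular point after deformation. Our last result gives the exact number for the pillows $\PP^{2m}_\theta=\TT^{2m}_\theta/\ZZ_2$. The Diophantine condition in it is explained in Section~\ref{sec.pillow}; for $m=1$ it holds for almost all $\theta$ and for all irrational algebraic $\theta$.\medskip

\noindent{\bf Theorem~C.} {\em Let $\theta$ be of Roth type and let $k\geq1$. Then $\PP^{2m}_\theta$ has an orientation cycle with entries of class $C^k$ if and only if $k\leq\max(1,m-1)$. In particular the noncommutative pillow $(m=1)$ and the noncommutative Kummer surface $(m=2)$ are orientable of class $C^1$ but not of class $C^2$.}\medskip

Thus deformation does smooth out the singular points, but only by finitely many derivatives. It produces orientation cycles, of arbitrarily high finite differentiability as $m$ grows, that cannot be replaced by smooth ones.

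Some of the ingredients are known. The twisted traces of the flip are due to Walters \cite{Wal}, and they are used in \cite{BS} to show that the cotangent bundle of the pillow is non-trivial. The Hochschild homology of the polynomial pillow was computed in \cite{Obl}, \cite{Qud}, and that of the invariants of Weyl algebras in \cite{AFLS}. In these two cases the vanishing in Proposition~\ref{prop.obs} reflects the absence of twisted sectors in top degree found there. We give a direct proof, which needs no knowledge of the homology groups. The only general theorem of homological algebra that we use is Morita invariance.\medskip

\noindent{\bf Notation.} Algebras are complex and unital, tensor products are algebraic, and so chains are finite sums. If $X$ is an $A$-bimodule, $[A,X]$ is the span of the elements $ax-xa$. The action of a group element $g$ is written $g(x)$, while $xg$ is an element of a crossed product. The letter $C$ stands for a positive constant that may change from line to line.

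\section{Orientation cycles over invariant subalgebras}

\subsection{Hochschild cycles and their images}
Let $A\subseteq\cC$ be algebras and let $d:A\to\cC$ be a derivation; the model is $d=i[D,\cdot\,]$. Put
$$
\pi(a_0\ot\cdots\ot a_n)=a_0\,da_1\cdots da_n,\qquad \Omega^n(A)=\pi(A^{\ot(n+1)}).
$$
By the Leibniz rule $\Omega^n(A)$ is an $A$-bimodule, and it is spanned by the products of $n$ elements of $\Omega^1(A)$. The Hochschild boundary is
$$
\hb(a_0\ot\cdots\ot a_n)=\sum_{j=0}^{n-1}(-1)^ja_0\ot\cdots\ot a_ja_{j+1}\ot\cdots\ot a_n+(-1)^na_na_0\ot a_1\ot\cdots\ot a_{n-1}.
$$
We write $Z_n(A)$ for the space of $n$-cycles and set
$$
\Or_n(A)=\pi(Z_n(A)).
$$
The Leibniz rule gives $\pi\hb(a_0\ot\cdots\ot a_{n+1})=(-1)^n[a_0\,da_1\cdots da_n,a_{n+1}]$. Therefore
\begin{equation}\label{boundaries}
\pi(\mathrm{im}\,\hb)=[A,\Omega^n(A)]\subseteq\Or_n(A).
\end{equation}
Similarly, let $c=\sum a_0\ot\cdots\ot a_n$ be a cycle, $n\geq1$. Applying the map $a_0\ot\cdots\ot a_{n-1}\mapsto da_0\cdots da_{n-1}$ to $\hb c=0$ and cancelling the telescoping terms we obtain
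\begin{equation}\label{cyclic}
\pi(c)+(-1)^n\sum da_n\,a_0\,da_1\cdots da_{n-1}+(-1)^n\sum[a_n,da_0\cdots da_{n-1}]=0.
\end{equation}

\subsection{Descent along unramified actions}
Let a finite group $G$ act on $\cC$, preserving $A$ and commuting with $d$. Throughout the paper
$$
B=A^G,\qquad S=A\rtimes G,\qquad e=\frac1{|G|}\sum_{g\in G}g .
$$
Extend $d$ to $S\to\cC\rtimes G$ by $d(ag)=(da)g$. Then $\Omega^n(S)=\bigoplus_g\Omega^n(A)g$, and $b\mapsto be$ identifies $B$ with $eSe$. Let $N=S\,d(eSe)\,S\subseteq\Omega^1(S)$.

\begin{definition}
The action is said to be {\em unramified} if $SeS=S$ and $dA\subseteq N$.
\end{definition}

These two conditions correspond to principality and to the equality of calculi assumed in \cite[Section~2.4]{BS}. The first one implies the second up to an inner derivation. Indeed, let $\sum u_jv_j=1$ with $u_j\in Se$, $v_j\in eS$. Differentiating $s=\sum u_j(v_jsu_l)v_l$ one finds that, for all $s\in S$,
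\begin{equation}\label{inner}
ds-[\Gamma,s]\in N,\qquad\mbox{where}\quad\Gamma=\sum du_j\,v_j=-\sum u_j\,dv_j .
\end{equation}

\begin{proposition}\label{prop.descent}
Assume that the action is unramified. Then:
\begin{enumerate}
\item $\Omega^n(B)=\Omega^n(A)^G$;
\item if $\gamma\in\Omega^n(A)^G$ and $\gamma g\in\Or_n(S)$ for all $g\in G$, then $\gamma\in\Or_n(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $N=\Omega^1(S)$, the space $e\Omega^n(S)e=\Omega^n(A)^Ge$ is spanned by the products $es_0\,dx_1\,s_1\cdots dx_n\,s_ne$ with $x_j\in eSe$, $s_j\in S$. As $dx_j=e\,dx_j\,e$, each $s_j$ can be replaced by $es_je$. Hence $e\Omega^n(S)e=\Omega^n(eSe)=\Omega^n(B)e$.

(2) We use Morita invariance \cite[Section~1.2]{Lod}: if $SeS=S$, then for every $S$-bimodule $X$ the inclusion of Hochschild complexes induces an isomorphism $H_*(eSe,eXe)\cong H_*(S,X)$. By assumption $\gamma e=\pi(c)$ for some $c\in Z_n(S)$. Taking $X=S$ we find $c'\in Z_n(eSe)$ homologous to $c$. By \eqref{boundaries},
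$$
\gamma e-\pi(c')\in[S,\Omega^n(S)]\cap e\Omega^n(S)e .
$$
Morita invariance in degree zero, for $X=\Omega^n(S)$, identifies this intersection with $[eSe,e\Omega^n(S)e]$. By (1) and \eqref{boundaries} the latter is contained in $\Or_n(eSe)$. Thus $\gamma e\in\Or_n(eSe)=\Or_n(B)e$.
\end{proof}

\begin{lemma}\label{lem.simple}
Let $A$ be a simple algebra with centre $\CC$, on which every $g\neq1$ acts by an outer automorphism. Let $\cC=A\ot\Cl(V)$ be its tensor product with the Clifford algebra of a finite-dimensional orthogonal representation $V$ of $G$. Assume that $dA\subseteq A\ot V$ and that $dB$ is not contained in $A\ot W$ for any proper subspace $W\subset V$. Then the action is unramified. If $\dim V$ is even, then $\cC^G$ is simple.
\end{lemma}

\begin{proof}
The $A$-bimodules $Ag$ are simple, pairwise non-isomorphic and have only scalar endomorphisms. Hence every $A$-sub-bimodule of $\cC\rtimes G$ has the form $\bigoplus_g(A\ot W_g)g$, with subspaces $W_g\subseteq\Cl(V)$. Applied to $SeS$ this gives $1\in SeS$. Applied to $N$, which contains $(dB)e$, it gives $dB\subseteq A\ot W_1$, whence $W_1=V$ and $dA\subseteq N$. It also shows that a non-zero ideal of $\cC\rtimes G$ meets $\Cl(V)$ non-trivially. If $\dim V$ is even, then $\Cl(V)$ is simple, and therefore so are $\cC\rtimes G$ and its corner $\cC^G$.
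\end{proof}

\subsection{The obstruction}
The next proposition replaces evaluation at a fixed point. In the applications $\cT$ is a deformed algebra of covariant tensors, $\fl$ is the flip and $h$ is the Hessian.

\begin{proposition}\label{prop.obs}
Let $\cT=\bigoplus_{j\geq0}\cT^j$ be a graded algebra, $B\subseteq\cT^0$ a subalgebra and $d:B\to\cT^1$ a derivation. Let $V$ be a vector space of dimension $n\geq1$ and let $1\neq g_V\in GL(V)$. Assume that there are linear maps $h:B\to\cT^2$, $\fl:\cT^2\to\cT^2$ and $\tau:\cT^n\to V^{\ot n}$ such that, for all $b,b'\in B$:
\begin{enumerate}
\item[(a)] $h(bb')=h(b)b'+bh(b')+(1+\fl)(db\,db')$;
\item[(b)] $\tau(\xi\,\fl(\eta)\,\zeta)=\fl_j\tau(\xi\eta\zeta)$ for $\xi\in\cT^{j-1}$, $\eta\in\cT^2$, $\zeta\in\cT^{n-j-1}$, where $\fl_j$ exchanges the tensor factors $j$ and $j+1$;
\item[(c)] $\tau(b\xi)=\tau(\xi b)$ and $\tau(db\,\eta)=\cy\,\tau(\eta\,db)$ for $\xi\in\cT^n$, $\eta\in\cT^{n-1}$, where
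$$
\cy(v_1\ot\cdots\ot v_n)=g_Vv_n\ot v_1\ot\cdots\ot v_{n-1}.
$$
\end{enumerate}
Then $\tau(\pi(c))=0$ for all $c\in Z_n(B)$.
\end{proposition}

\begin{proof}
Put $\Phi=\tau(\pi(c))$. For $1\leq j<n$ consider
$$
\psi_j(b_0\ot\cdots\ot b_{n-1})=\tau\big(b_0\,db_1\cdots db_{j-1}\,h(b_j)\,db_{j+1}\cdots db_{n-1}\big).
$$
Expand $\psi_j\circ\hb$ using the Leibniz rule and (a). All the terms containing $h$ cancel in pairs, the two extreme ones by the first equality in (c). In view of (b), what remains is $\psi_j\circ\hb=(-1)^j(1+\fl_j)\circ\tau\circ\pi$. Hence $\Phi$ is totally antisymmetric.

Applying $\tau$ to \eqref{cyclic} and using (c) we get $\Phi+(-1)^n\cy\,\Phi=0$. By antisymmetry this means that $(g_V\ot1\ot\cdots\ot1)\Phi=\Phi$. If $\Phi$ were non-zero, its contractions over the last $n-1$ factors would span $V$, and so $g_V$ would be the identity. Therefore $\Phi=0$.
\end{proof}

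\section{Connes--Landi orbifolds}\label{sec.CL}

The aim of this section is to prove Theorem~A.

\subsection{The quotient spectral triple}
Let $M$ be a closed connected oriented Riemannian manifold of dimension $n\geq1$. Let $T$ be a torus with character lattice $\Lambda$, and let $G$ be a finite group acting on $T$ by automorphisms. We assume that $K=T\rtimes G$ acts on $M$ by orientation preserving isometries, $G$ faithfully and $T$ with a finite kernel. (The kernel is allowed so that the action can be lifted to spinors.) Fix a real $G$-invariant skew-symmetric bilinear form $\theta$ on $\Lambda$, and define $t_\lambda\in T$ by $\mu(t_\lambda)=e^{\pi i\theta(\lambda,\mu)}$, for all $\mu\in\Lambda$.

A smooth section $x$ of an equivariant bundle is the sum of a rapidly convergent series of {\em homogeneous} sections $x_\lambda$ of {\em weight} $\lambda$, that is, $t(x_\lambda)=\lambda(t)x_\lambda$. An element $g\in G$ takes weight $\lambda$ to weight $g\lambda$. Every equivariant pointwise product of sections is deformed to
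\begin{equation}\label{star}
x*y=\sum_{\lambda,\mu}e^{\pi i\theta(\lambda,\mu)}x_\lambda y_\mu=\sum_\lambda x_\lambda\,t_\lambda(y)=\sum_\mu t_{-\mu}(x)\,y_\mu ;
\end{equation}
see \cite{Rie}, \cite{CL}. Commutators and crossed products are always formed with $*$. Let $A=C^\infty(M_\theta)$ be $C^\infty(M)$ with this product, and let $\cC$ be the deformed algebra of smooth sections of the complex Clifford bundle of $T^*M$. The de Rham differential is a derivation $d:A\to\cC$. The Clifford volume element $\gamma\in\cC$ is $K$-invariant. Like all elements of weight zero, it commutes with $A$.

Let $\cE$ be a non-zero $K$-equivariant Clifford module with an invariant Dirac operator $D$, for example the spinor bundle. Then $\cC$ acts on $L^2(M,\cE)$ by $*$, and $[D,a]=-i\,da$. On spinors $\gamma$ acts as a non-zero multiple of the chirality operator if $n$ is even, and of the identity if $n$ is odd. Such constants can be absorbed into a cycle. By $M_\theta/G$ we mean the spectral triple $(B,L^2(M,\cE)^G,D)$.

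\begin{definition}
$M_\theta/G$ is {\em orientable} if there exists $c\in Z_n(B)$ such that $\pi(c)*s=\gamma*s$ for all smooth $G$-invariant sections $s$ of $\cE$. It is {\em weakly orientable} if there are finitely many $c_j\in Z_n(B)$ and $b_j\in B$ such that $\sum_j\pi(c_j)*s*b_j=\gamma*s$ for all such $s$.
\end{definition}

Weak orientability is the axiom of \cite{Con:gra}, in which the cycle has coefficients in $B\ot B^{\mathrm{op}}$. We first remove the Hilbert space from the problem.

\begin{lemma}\label{lem.weak}
If $M_\theta/G$ is weakly orientable, then $\gamma\in\Or_n(B)$.
\end{lemma}

\begin{proof}
Put $x_j=\pi(c_j)\in\cC^G$. For an arbitrary smooth section $s$ apply the assumption to $\sum_gg(s)$, and use $s*b_\mu=b_\mu*t_{-2\mu}(s)$. The result is
$$
\sum_{k\in K'}w_k*k(s)=0,\qquad w_k=\sum_j\ \sum_{\mu:\,k\in t_{-2\mu}G}x_j*b_{j,\mu}-\mathbf 1_G(k)\gamma ,
$$
where $K'\subseteq K$ is the countable group generated by $G$ and the $t_\lambda$. By \eqref{star} this reads
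\begin{equation}\label{atoms}
\sum_{k,\nu}w_{k,\nu}\,(t_\nu k)(s)=0,
\end{equation}
with pointwise products and absolute uniform convergence.

Let $K_0$ be the kernel of the action of $K$ on $M$. If $tg\in K_0$, then $g$ acts on $M$ as $t^{-1}$. As $T$ is connected and has a finite kernel, $g$ centralises $T$. It follows that $K_0$ is a finite Abelian group centralising $T$. A non-trivial isometry of $M$ has a nowhere dense fixed set. By the Baire theorem, the points $p$ whose stabiliser in $K'$ is $K'\cap K_0$ are dense. Replace $s$ in \eqref{atoms} by $fs$, $f\in C^\infty(M)$, and evaluate at such a point. We obtain a finite atomic measure on $M$ that annihilates all $f$, so each of its atoms vanishes. By continuity, for every $l\in T$, the part of \eqref{atoms} with $t_\nu k\in lK_0$ vanishes on $M$. If $s$ is homogeneous, the terms of this part with different $\nu$ have different weights, so they vanish separately. Taking $l=t_\nu$ we conclude that
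$$
\sum_{k\in K_0}w_{k,\nu}\,(t_\nu k)(s)=0,\qquad\mbox{for all $\nu$ and $s$}.
$$

Choose a character $\chi$ of $K_0$ whose eigenbundle in $\cE$ is non-zero. This eigenbundle is a $T$-equivariant Clifford module. The $w_k$ have the parity of $n$, and Clifford elements of a fixed parity act faithfully on every non-zero module. Hence $\sum_{k\in K_0}\chi(k)w_k=0$. Since $G\cap K_0=\{1\}$, a coset $t_{-2\mu}G$ contains at most one element $k_\mu$ of $K_0$. Thus
$$
\sum_jx_j*z_j=\gamma,\qquad z_j=\sum_\mu\chi(k_\mu)b_{j,\mu},
$$
where $\mu$ runs over the weights for which $k_\mu$ exists. For these weights $t_{2\mu}$ acts on $M$ as an element of $G$, so it fixes $\cC^G$, and $b_{j,\mu}$ commutes with $\cC^G$. After averaging over $G$ we may therefore assume that $z_j\in B$ and that $z_j$ commutes with $\cC^G$. Multiplying the first entry of $c_j$ by the central element $z_j$ and summing over $j$ gives the required cycle.
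\end{proof}

\subsection{Orientability and freeness}

\begin{theorem}\label{thm.CL}
The following statements are equivalent:
\begin{enumerate}
\item $G$ acts freely on $M$;
\item $\gamma\in\Or_n(B)$;
\item $M_\theta/G$ is orientable;
\item $M_\theta/G$ is weakly orientable.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are obvious, and (4) $\Rightarrow$ (2) is Lemma~\ref{lem.weak}.

(2) $\Rightarrow$ (1) Suppose that $g\neq1$ fixes a point $p$. Its action $g_V$ on $V=T_p^*M\ot\CC$ is not the identity, because $g$ is an isometry and $M$ is connected. Define
$$
\eps(\nu-g\nu)=e^{\pi i\theta(g\nu,\nu)},\qquad\eps(\lambda)=0\quad\mbox{for}\quad\lambda\notin(1-g)\Lambda .
$$
This is unambiguous, since
\begin{equation}\label{orth}
\theta(\kappa,\nu-g\nu)=0,\qquad\mbox{for all $\kappa\in\Lambda^g$, $\nu\in\Lambda$}.
\end{equation}
For all $\lambda,\mu\in\Lambda$,
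\begin{equation}\label{eps}
\eps(\lambda+\mu)\,e^{\pi i\theta(\lambda,\mu)}=\eps(\lambda+g\mu)\,e^{\pi i\theta(g\mu,\lambda)} .
\end{equation}
Indeed, both sides are zero unless $\lambda+\mu=(1-g)\nu$ for some $\nu$. In that case $\lambda+g\mu=(1-g)(\nu-\mu)$, and both sides equal $\exp\pi i(\theta(g\nu,\nu-\mu)+\theta(\nu,\mu))$.

For a smooth section $x$ of any equivariant bundle put
$$
\tau(x)=\sum_\lambda\eps(\lambda)\,x_\lambda(p).
$$
This map commutes with equivariant bundle maps, and $\tau(\gamma)=\gamma(p)\neq0$. Let $\cT$ be the deformed algebra of covariant tensor fields, $\fl$ the flip, and $h=\nabla d$ the Hessian of the Levi-Civita connection. Condition (a) of Proposition~\ref{prop.obs} holds for the pointwise product of any two functions. It holds for $*$ too, since on homogeneous functions all its terms acquire the same phase. Condition (b) is clear. By \eqref{eps},
$$
\tau(g(a)*\xi)=\tau(\xi*a),\qquad\tau(g(\omega)*\eta)=\cy\,\tau(\eta*\omega),
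$$
for all functions $a$ and one-forms $\omega$, because $g(a)(p)=a(p)$ and $g(\omega)(p)=g_V\omega(p)$. For $a=b\in B$ and $\omega=db$ this is (c). Consequently $\tau$ vanishes on the image in $\cT^n$ of every $c\in Z_n(B)$. Clifford multiplication $\cT\to\cC$ is an algebra map commuting with $\tau$, so $\tau(\pi(c))=0$ in $\cC$ as well. Hence $\pi(c)\neq\gamma$.

(1) $\Rightarrow$ (2) We verify the assumptions of Proposition~\ref{prop.descent}.

{\em Step 1: $\gamma\in\Or_n(A)$.} This is known \cite{CDV}; we recall why the cycle can be taken to be a finite sum. By compactness there are finitely many homogeneous functions $a_l$ whose differentials span all the cotangent spaces. The volume form is then a sum of terms $f\,da_{l_1}\wedge\cdots\wedge da_{l_n}$. Taking the component of weight zero, we may assume that each $f$ is homogeneous and each term has weight zero. Antisymmetrisation gives a cycle over $C^\infty(M)$ with image $\gamma$. Multiply each of its elementary tensors, with weights $\lambda_0,\ldots,\lambda_n$, by $\exp(-\pi i\sum_{j<l}\theta(\lambda_j,\lambda_l))$. This factor is cyclically invariant when $\sum\lambda_j=0$. Hence the rescaling intertwines the undeformed maps $\hb$, $\pi$ with the deformed ones, and it yields the required cycle over $A$.

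{\em Step 2: $\gamma g\in\Or_n(S)$ for $g\neq1$.} The subtorus $T_g=\{t\,g(t)^{-1}\mid t\in T\}$ has annihilator $\Lambda^g$. All elements of $T_g\,g$ are conjugate to $g$, so they have no fixed points. Thus $g$ preserves no $T_g$-orbit, and for each $p\in M$ there is a smooth $T_g$-invariant function $f$ with $g(f)(p)\neq f(p)$. Decompose $f$ into weight vectors and these into eigenvectors of $g$. One of the pieces has an eigenvalue different from $1$ and is non-zero at $p$. By compactness there are finitely many functions $f_j$ without a common zero, of weights $\kappa_j\in\Lambda^g$, such that
$$
g(f_j)=\zeta_jf_j,\qquad\zeta_j\neq1 .
$$
The functions $r_j=|f_j|^2=\bar f_j*f_j=f_j*\bar f_j$ are invariant under $T$ and $g$, so we can normalise the $f_j$ to have $\sum r_j=1$. Then
$$
\gamma g=\sum_j(1-\bar\zeta_j)^{-1}[\bar f_j,f_j\gamma g],
$$
which lies in $\Or_n(S)$ by Step~1 and \eqref{boundaries}.

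{\em Step 3: the action is unramified.} For $\mu\in\Lambda$ and $g'\in G$, let $X^\mu_{g'}$ be the space of all $wg'\in\cC\rtimes G$ such that the weights of $w$ lie in $\mu+(1-g')\Lambda$. For $g\neq1$, with the functions of Step~2, define
$$
\Theta^\mu_g(y)=\sum_j\frac1{1-\zeta_j}\left(e^{-2\pi i\theta(\mu,\kappa_j)}\,\bar f_j*y*f_j-\zeta_j\,r_j*y\right),\qquad y\in\cC\rtimes G.
$$
This map preserves each $X^\mu_{g'}$ and each $A$-sub-bimodule. If $w\in\cC$ has weight $\lambda$, then $\bar f_j*w*f_j=e^{2\pi i\theta(\lambda,\kappa_j)}r_jw$. Together with \eqref{orth} this shows that $\Theta^\mu_g$ is the identity on $X_1^\mu$ and is zero on $X^\mu_g$. Therefore the composite $\Theta^\mu$ of all the $\Theta^\mu_g$, in any order, projects $\bigoplus_{g'}X^\mu_{g'}$ onto $X^\mu_1$.

In particular $\Theta^0(|G|e)=1$, which means that $1=\sum x_l\,e\,y_l$ for homogeneous $x_l,y_l\in A$ of opposite weights. So $SeS=S$, and in \eqref{inner} we can take $\Gamma=\sum dx_l\,e\,y_l\in\bigoplus_{g'}X^0_{g'}$. Let $a\in A$ have weight $\mu$. Then $[\Gamma,a]\in\bigoplus_{g'}X^\mu_{g'}$, and its component in $X^\mu_1$ is zero, because elements of weight zero commute with $A$. Hence
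$$
da=\Theta^\mu(da-[\Gamma,a])\in N .
$$
By \eqref{star}, the differentials of the functions $a_l$ of Step~1 generate all one-forms as a left $A$-module. Thus $dA\subseteq N$, and Proposition~\ref{prop.descent} completes the proof.
\end{proof}

\begin{corollary}
For every $\theta$, every flat metric and each of the four spin structures, the spectral triple over the smooth noncommutative pillow constructed in \cite[Section~3.3]{BS} has no Hochschild orientation cycle. The noncommutative Bieberbach manifolds of \cite{OS} have one.
\end{corollary}

\begin{proof}
In the first case $M$ is the two-torus, $T$ is a finite cover of it, and the flip has four fixed points. In the second case a finite cyclic group acts freely on the three-torus by orientation preserving affine maps. Note that the equivalence of (1) and (2) does not involve $\cE$.
\end{proof}

\begin{remark}
The crossed product always has an orientation cycle, since $\gamma\in\Or_n(A)\subseteq\Or_n(S)$. For the irrational pillow $S$ is Morita equivalent to $B$. The reason this does not help is visible in Proposition~\ref{prop.descent}: an orientation of $B$ has to represent $\gamma e$ rather than $\gamma$.
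\end{remark}

\section{Moyal cones}

In this section we prove Theorem~B. For real $\kappa\neq0$, let $A=\cO(\CC^m_\kappa)$ be the Weyl algebra, generated by commuting elements $z_1,\ldots,z_m$ and their adjoints subject to $[z_j^*,z_l]=\kappa\delta_{jl}$. Let $G\subset U(m)$ be a finite group acting linearly. Weyl ordering identifies $A$ equivariantly with the polynomials on $\CC^m=\RR^n$, $n=2m$, and the partial derivatives with derivations of $A$. Let $V$ be the space of constant complex one-forms, $\cC=A\ot\Cl(V)$, $d:A\to A\ot V$ the usual differential and $\gamma$ the Clifford volume element. The algebra $\cC$ acts by unbounded multipliers on the Schwartz spinors of the Moyal spectral triple \cite{Moyal}, and $[D,a]=-i\,da$. For $m=1$ and $G=\ZZ_N$ the algebra $B$ is the quantum cone of \cite[Section~4]{BS} at $q=1$.

The algebra $A$ is simple, and its centre and its units consist of scalars. In particular its non-trivial automorphisms are outer. The differentials of invariant polynomials span $V$ at a point with trivial stabiliser. Hence Lemma~\ref{lem.simple} applies. The action is unramified, and $\cC^G$ is simple, so that it acts faithfully on the invariant spinors. Theorem~B is therefore equivalent to the following statement.

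\begin{theorem}\label{thm.Moyal}
For every $G$, $\gamma\in\Omega^n(B)$. Furthermore $\gamma\in\Or_n(B)$ if and only if every $g\in G$ has the eigenvalue $1$.
\end{theorem}

\begin{proof}
Since $V\subseteq dA$, we have $\gamma\in\Omega^n(A)^G$, and the first assertion follows from Proposition~\ref{prop.descent}(1).

If $g$ has the eigenvalue $1$, it fixes a linear combination $z$ of the $z_j$ such that $[z^*,z]=\kappa$, and it fixes $z^*$. Then $\gamma g=\kappa^{-1}[z^*,z\gamma g]\in\Or_n(S)$ by \eqref{boundaries}. If this holds for all $g$, Proposition~\ref{prop.descent}(2) gives $\gamma\in\Or_n(B)$.

Conversely, assume that $g(z_j)=\zeta_jz_j$ in a suitable unitary basis, with all $\zeta_j\neq1$. We need a functional $\tau$ on $A$ such that
\begin{equation}\label{tw.Weyl}
\tau(1)=1,\qquad\tau(aa')=\tau(g(a')a);
\end{equation}
cf.\ \cite{AFLS}. By taking tensor products it suffices to construct it for $m=1$. Let $A$ act on $\CC[w]$ by $z=w$, $z^*=\kappa\partial_w$. The diagonal matrix entries $a_{jj}$ of $a\in A$ in the basis $w^j$ are polynomial in $j$. Hence $\tau_t(a)=(1-t)\sum_{j\geq0}t^ja_{jj}$ is a rational function of $t$ with no finite pole other than $t=1$. If $a'$ raises degrees by $r$, then $\tau_t(aa')=t^{-r}\tau_t(a'a)$. Putting $t=\zeta_1^{-1}$ we obtain \eqref{tw.Weyl}.

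Now apply Proposition~\ref{prop.obs} to $\cT^j=A\ot V^{\ot j}$, the Hessian $h$, the flip $\fl$ and the map $\tau\ot\mathrm{id}$. Conditions (a) and (b) are clear, and (c) follows from \eqref{tw.Weyl} and the invariance of $b$ and $db$. After Clifford multiplication we find that $\tau\ot\mathrm{id}$ vanishes on $\Or_n(B)$. It does not vanish on $\gamma$.
\end{proof}

\begin{remark}
Compactness is essential in Theorem~A. The group of diagonal matrices with entries $\pm1$ in $SU(3)$ does not act freely on $\CC^3$, but it meets the condition of Theorem~\ref{thm.Moyal}.

The choice of polynomial entries matters too. If {\em all} multipliers of the Schwartz algebra are admitted, then the cones $\CC_\kappa/\ZZ_N$ do have a cycle, albeit one that is a boundary. In the Hermite basis the generalised Bose operator $Z|j\rangle=(\lfloor j/N\rfloor+1)^{1/2}|j+N\rangle$ of \cite{BG} is a $\ZZ_N$-invariant multiplier with $[Z^*,Z]=1$. Since $\gamma\in\Omega^2(B)$, the equality $\gamma=[Z^*,Z\gamma]$ and \eqref{boundaries} provide the cycle.
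\end{remark}

\section{The noncommutative pillows}\label{sec.pillow}

\subsection{Orientations of finite differentiability}
We return to the setting of Section~\ref{sec.CL}, with $n=2m$, the torus $M=\RR^n/2\pi\ZZ^n$ with any flat metric, and $G=\{1,g\}$, $g(x)=-x$. Write $U_\lambda=e^{i\lambda\cdot x}$, $\lambda\in\ZZ^n$, and regard $\theta$ as a matrix, so that $t_\lambda$ translates the argument of a function by $\pi\theta\lambda$. Let $A^0=C(\TT^n_\theta)$ be the $C^*$-completion of $A$. Its norm is denoted by $\|\cdot\|$; it is {\em not} the supremum norm. Let $A^k$ be the algebra of $C^k$ vectors for the translation action $\alpha$, with the usual norm $\|\cdot\|_k$, and let $B^k=(A^k)^G$. From now on $\cC=A^0\ot\Cl(V)$, where $V$ is the space of constant one-forms, and $\gamma$ is normalised to be $dx_1\wedge\cdots\wedge dx_n$. Note that $[D,b]$ is bounded for all $b\in B^1$.

The algebra $\cC$ acts faithfully on invariant spinors. Indeed, if $w\in\cC$ annihilates them, then $w_\lambda*s+w_{\lambda+2\sigma}*g(s)=0$ for all spinors $s$ of weight $\sigma$, and letting $\sigma\to\infty$ gives $w_\lambda=0$. Accordingly we say that $\PP^n_\theta$ is {\em $C^k$-orientable} if $\gamma\in\Or_n(B^k)$. For $\theta=0$ this fails for all $k\geq1$, since $db$ vanishes at the fixed points.

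For $0<\delta\leq1$, we call $\theta$ {\em $\delta$-Diophantine} if
$$
\dist(\theta\lambda,\ZZ^n)\geq C^{-1}|\lambda|^{-1/\delta},\qquad\mbox{for all $0\neq\lambda\in\ZZ^n$},
$$
and we say that $\theta$ is {\em of Roth type} if this holds for each $\delta<1$. For example, the standard symplectic matrix multiplied by an irrational algebraic number, or by almost any real number, is of Roth type. Theorem~C is a consequence of the following more precise result.

\begin{theorem}\label{thm.pillow}
Let $k\geq1$ be an integer.
\begin{enumerate}
\item For any $\theta$, $\PP^{2m}_\theta$ is not $C^k$-orientable if $k\geq\max(2,m)$.
\item If $\theta$ is $\delta$-Diophantine and $k<m\delta$, then $\PP^{2m}_\theta$ is $C^k$-orientable.
\item If $\theta$ is $\delta$-Diophantine for some $\delta>0$, then $\PP^2_\theta$ is $C^1$-orientable.
\end{enumerate}
\end{theorem}

The three parts are proved in the three subsections below.

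\subsection{Non-existence}
The twisted trace of Theorem~\ref{thm.CL} is now $\tau(a)=\sum\hat a(\lambda)$, where $\hat a(\lambda)$ are the Fourier coefficients. It need not be defined on $A^{k-1}$, so we regularise it and estimate the error, in the manner of the commutator estimate of \cite{CET}. Fix an even smooth function $\phi$ on $\RR^n$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. For $R\geq1$ put
$$
\tau_R(a)=\sum_\lambda\phi(\lambda/R)\hat a(\lambda),\qquad E_R(a,a')=\tau_R(a*a'-g(a')*a).
$$

\begin{lemma}\label{lem.comm}
If $s\geq\max(1,m-1)$ and $a,a'\in A^s$, then $E_R(a,a')\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{ER}
E_R(a,a')=\sum_{\lambda,\mu}\left(\phi\Big(\frac{\lambda+\mu}R\Big)-\phi\Big(\frac{\lambda-\mu}R\Big)\right)e^{\pi i\theta(\lambda,\mu)}\hat a(\lambda)\hat a'(\mu).
\end{equation}
For trigonometric polynomials this vanishes when $R$ is large. They are dense in $A^s$, so it suffices to bound $E_R(a,a')$ uniformly for $\|a\|_s,\|a'\|_s\leq1$.

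The Cauchy--Schwarz inequality gives $|\tau_R(a)|\leq CR^m\|a\|$. Write $\phi(\lambda/R)=\int e^{i\lambda\cdot x}\check\phi_R(x)\,dx$. The function $\check\phi_R$ has integral $1$, its moments of positive order vanish, and $\int|x|^j|\check\phi_R|\leq C_jR^{-j}$. Split $a=a_\flat+a_\sharp$, where $a_\flat=\int\check\phi_{R/4}(x)\alpha_x(a)\,dx$, and split $a'$ in the same way. Then $a_\flat$ has frequencies $|\lambda|\leq R/4$ and $\|a_\flat\|_1\leq C$, while Taylor's formula gives $\|a_\sharp\|\leq CR^{-s}$. Hence
$$
E_R(a_\flat,a'_\flat)=0,\qquad|E_R(a_\sharp,a'_\sharp)|\leq CR^{m-2s}\leq C.
$$
If $|\mu|\leq R/4$ and the bracket in \eqref{ER} is non-zero, then $|\lambda+\mu|\leq2R$. Therefore
$$
E_R(a_\sharp,a'_\flat)=\int\check\phi_R(x)\,\tau_{4R}\Big(\alpha_x(a_\sharp)*\big(\alpha_x(a'_\flat)-\alpha_{-x}(a'_\flat)\big)\Big)\,dx ,
$$
which is at most $CR^{m-s-1}\leq C$ in absolute value. The bracket is symmetric in $\lambda$ and $\mu$, so $E_R(a_\flat,a'_\sharp)$ is bounded in the same way.
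\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pillow}(1)]
Suppose that $c=\sum b_0\ot\cdots\ot b_n\in Z_n(B^k)$ and $\pi(c)=\gamma$. Let $L\subseteq A^0$ be the span of all $a*a'-g(a')*a$ with $a,a'\in A^{k-1}$. We take the coefficient of $\gamma$ in \eqref{cyclic}. The first term contributes $1$, and the third one contributes an element of $L$, as $g(b_n)=b_n$.

For the second term put $\eta=b_0\,db_1\cdots db_{n-1}$, and let $\eta_l\in A^{k-1}$ be the coefficient of $\gamma$ in $\eta\,dx_l$. Since $n$ is even, the coefficient of $\gamma$ in $dx_l\,\eta$ is $-\eta_l$. Moreover $g(\partial_lb_n)=-\partial_lb_n$. Hence the coefficient of $\gamma$ in $db_n\,\eta$ is $\sum_lg(\partial_lb_n)*\eta_l$. Modulo $L$ this equals $\sum_l\eta_l*\partial_lb_n$, the coefficient of $\gamma$ in $\eta\,db_n$. Thus the second term also contributes $1$ modulo $L$, and so $2\in L$. But $\tau_R(2)=2$ for all $R$, contrary to Lemma~\ref{lem.comm}.
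\end{proof}

\subsection{Existence in higher dimensions}
For the rest of the paper $\theta$ is $\delta$-Diophantine and $S=A^k\rtimes G$. A function written in front of an element of $A^0$ stands for the pointwise product. This makes sense for trigonometric polynomials, because $U_\lambda\,a=U_\lambda*t_{-\lambda}(a)$, and multiplication by $U_\lambda$ preserves $\|\cdot\|$. By \eqref{star},
\begin{equation}\label{sine}
[U_\lambda,ag]=2i\sin(\lambda\cdot x)\,t_\lambda(a)\,g,\qquad\mbox{for all $a\in A^0$}.
\end{equation}

A smooth function $F$ on the torus is called a {\em bump of height $H$ at frequency $R\geq1$} if it is supported in a ball of radius $C/R$ and its derivatives of each order $j$ are bounded by $C_jHR^j$. In a family of bumps these constants are understood to be uniform. The key fact is that bumps are small in the deformed norm. Its proof is Weyl's differencing argument.

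\begin{lemma}\label{lem.bump}
A bump $F$ of height $H$ at frequency $R$ satisfies $\|F\|_j\leq C_jHR^{j-m\delta}$.
\end{lemma}

\begin{proof}
It suffices to consider $H=1$, $j=0$. The Fourier coefficient of $\bar F*F$ at $\lambda$ is the mean value of the pointwise product $U_{-\lambda}\,t_{-\lambda}(\bar F)\,F$. Integration by parts bounds it by $CR^{-n}(1+|\lambda|/R)^{-n-1}$. It vanishes unless the supports of $t_{-\lambda}(\bar F)$ and $F$ meet, which requires $\dist(\theta\lambda,\ZZ^n)\leq C/R$. By the Diophantine condition, two different $\lambda$ with this property are at least $C^{-1}R^\delta$ apart. Summing over them,
$$
\|F\|^2=\|\bar F*F\|\leq CR^{-n}(R^{1-\delta})^n=CR^{-2m\delta}. \qedhere
$$
\end{proof}

Call $a\in A^0$ {\em admissible} if it is the sum of a series of smooth elements $a_j$ such that $\sum_j\|a_j\|_{k-1}^{1-\rho}\|a_j\|_k^\rho<\infty$, for some $0<\rho<1$.

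\begin{lemma}\label{lem.adm}
If $a$ is admissible, then $a\gamma\in\Omega^n(A^k)$ and $\sin x_l\,a\gamma g\in\Or_n(S)$ for all $l$. If $n=2$, the same holds with $\gamma$ replaced by $1$.
\end{lemma}

\begin{proof}
Let $\Delta=\sum\partial_l^2$. The operator $e^{t\Delta}$ is the average of $\alpha$ against a Gaussian, so for $t\leq1$,
$$
\|e^{t\Delta}a_j\|_{k+1}\leq C\min\big(t^{-1}\|a_j\|_{k-1},\,t^{-1/2}\|a_j\|_k\big)\leq Ct^{-1+\rho/2}\|a_j\|_{k-1}^{1-\rho}\|a_j\|_k^\rho .
$$
For $t\geq1$ the left hand side is at most $C\|a_j\|_{k-1}$. Hence $(1-\Delta)^{-1}a=\int_0^\infty e^{-t}e^{t\Delta}a\,dt$ lies in $A^{k+1}$, and so $a=\zeta_0+\sum\partial_l\zeta_l$ with all $\zeta_l\in A^k$.

Constant one-forms belong to $\Omega^1(A^k)$, since $U_{-\lambda}*dU_\lambda=i\lambda\cdot dx$. Thus $\zeta_0\gamma\in\Omega^n(A^k)$. The antisymmetrised product of $d\zeta_l$ and the $dx_j$, $j\neq l$, is a non-zero multiple of $\partial_l\zeta_l\,\gamma$. Therefore $a\gamma\in\Omega^n(A^k)$. For $n=2$ the identities $v^2=\langle v,v\rangle$ and $d\zeta\,v+v\,d\zeta=2\langle d\zeta,v\rangle$, $v\in V$, show likewise that $a\in\Omega^2(A^k)$. Translates of $a$ are admissible, so the remaining assertions follow from \eqref{sine} and \eqref{boundaries}.
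\end{proof}

Let $\chi$ be a smooth function on $\RR^n$, supported in $[-1,1]^n$ and equal to $1$ near the origin. Regard $\chi_j(x)=\chi(2^jx)$ as a function on the torus. By Lemma~\ref{lem.bump}, $\|\chi_j\|\to0$, and therefore
\begin{equation}\label{telescope}
\chi_{j_0}=\sum_{j\geq j_0}(\chi_j-\chi_{j+1})\qquad\mbox{in $A^0$}.
\end{equation}
Every term on the right vanishes near the fixed point, while the sum is equal to $1$ there. This cannot happen in the supremum norm, and it is the source of the orientations constructed below.

\begin{lemma}\label{lem.reduction}
If $\chi_{j_0}\gamma g\in\Or_n(S)$ for some $\chi$ and $j_0\geq0$, then $\PP^n_\theta$ is $C^k$-orientable.
\end{lemma}

\begin{proof}
Translations by the $2^n$ fixed points commute with $g$ and $d$, so the assumption holds for the corresponding translates of $\chi_{j_0}$. The difference between $1$ and the sum of these translates vanishes near the common zeros of the functions $\sin x_l$. It is thus of the form $\sum\sin x_l\,a_l$ with smooth $a_l$, and Lemma~\ref{lem.adm} gives $\gamma g\in\Or_n(S)$. Also $\gamma\in\Or_n(S)$, by Step~1 in the proof of Theorem~\ref{thm.CL}.

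It remains to check that the action on $A^k$ is unramified. Since $\theta\lambda\notin\ZZ^n$ for $\lambda\neq0$, the algebra of trigonometric polynomials is simple with centre $\CC$. Its units are monomials, so $g$ is outer. Furthermore $d(U_\lambda+U_{-\lambda})=i(U_\lambda-U_{-\lambda})\,\lambda\cdot dx$. By Lemma~\ref{lem.simple} the action on this subalgebra is unramified. Hence $SeS=S$, and the form $\Gamma$ in \eqref{inner} can be chosen in $N$. Now \eqref{inner} gives $dA^k\subseteq N$, and Proposition~\ref{prop.descent} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pillow}(2)]
Write $\chi_j-\chi_{j+1}=\sum_l\sin x_l\,a_{l,j}$, where
$$
a_{l,j}=\frac{(\chi_j-\chi_{j+1})\sin x_l}{\sin^2x_1+\cdots+\sin^2x_n}.
$$
This is a bump of height $2^j$ at frequency $2^j$. By Lemma~\ref{lem.bump},
$$
\|a_{l,j}\|_{k-1}^{1-\rho}\|a_{l,j}\|_k^\rho\leq C\,2^{j(k+\rho-m\delta)},
$$
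so $\sum_ja_{l,j}$ is admissible when $k<m\delta$. The assertion follows from \eqref{telescope} and Lemmas~\ref{lem.adm} and \ref{lem.reduction}.
\end{proof}

\subsection{An orientation of the two-dimensional pillow}
For $m=k=1$ the above series is not admissible, since division by $\sin x_l$ costs a full derivative. We recover this derivative by using cycles with two rough entries instead of one. Different scales then interact, and the Diophantine condition is used a second time to move the interactions away from the fixed points.

\begin{proof}[Proof of Theorem~\ref{thm.pillow}(3)]
Denote the coordinates by $x,y$ and regard $\theta$ as a number. Put $U=U_{(1,0)}=e^{ix}$ and $\sh=t_{(1,0)}$. The map $\sh$ shifts $y$ by $\pi\theta$.

{\em Step 1: a family of cycles.} For $p,q\in S$ put $p\wedge q=1\ot p\ot q-1\ot q\ot p$. Then $\hb(p\wedge q)=-1\ot[p,q]$ and $\pi(p\wedge q)=[dp,dq]$. Let $f\in A^1$ commute with $U$, and let $\beta\in A^0g$ be such that $[\beta,U],[\beta,f]\in S$. By the Jacobi identity,
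$$
c(\beta,f)=[\beta,U]\wedge f+U\wedge[\beta,f]\in Z_2(S).
$$
For a smooth function $F$, a smooth one-form $\omega$ and an integer $r\geq1$, formula \eqref{star} and the equality $g(dx)=-dx$ give
\begin{align*}
[Fg,U^r]&=-2i\sin rx\;\sh^r(F)\,g,\\
[\omega g,dU^r]&=2r\,\sh^r\big(\sin rx\;dx\wedge\omega-i\cos rx\,\langle dx,\omega\rangle\big)\,g .
\end{align*}
Substituting the first formula into the second one we find
\begin{equation}\label{element}
\pi\Big(c\big(\tfrac i4Fg,\tfrac1rU^r\big)\Big)=\sh^{r+1}\big(P_r\,\partial_yF\,\gamma-iQ_r\langle dx,dF\rangle\big)\,g,
\end{equation}
where
$$
P_r(x)=\Big(1-\frac1r\Big)\sin x\sin rx,\qquad Q_r(x)=\sin x\cos rx-\frac1r\cos x\sin rx .
$$

{\em Step 2: the frequencies.} For all large $j$ there is an integer $r_j\in[2^j,2^{j+1}]$ such that
$$
\dist(r_j\theta-1/j,\ZZ)\leq\frac1{10j^2}.
$$
Indeed, Dirichlet's theorem provides $1\leq q\leq10j^2$ with $\eta:=\dist(q\theta,\ZZ)\leq1/(10j^2)$, and $1/\eta\leq Cj^{2/\delta}$. The numbers $(2^j+sq)\theta$, $0\leq s\leq1/\eta$, are $\eta$-dense modulo $1$, and $q/\eta\leq2^j$ for large $j$. From now on all indices are at least $j_0$, where $j_0$ is sufficiently large. Since $|1/l-1/j|\geq1/(2\min(l,j)^2)$ for $l\neq j$, it follows that
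\begin{equation}\label{separation}
\dist\big((r_l-r_j)\theta,\ZZ\big)\geq\frac3{10j^2},\qquad\mbox{for all $l\neq j$}.
\end{equation}

{\em Step 3: the cycle.} Choose an even smooth function $\psi$, supported in $[-1,1]$, equal to $1$ near $0$ and with $\int\psi=0$. Put $\chi(x,y)=\psi(x)\psi(y)$ and
$$
H(x,y)=\tfrac12\big(\psi(x)-\psi(2x)\big)\big(\psi(y)+\psi(2y)\big),\qquad H_j(x,y)=H(2^jx,2^jy),
$$
so that
\begin{equation}\label{HH}
H_j(x,y)+H_j(y,x)=\chi_j(x,y)-\chi_{j+1}(x,y).
\end{equation}
The function $\Psi(y)=\frac12\int_0^y(\psi(u)+\psi(2u))\,du$ is odd and supported in $[-1,1]$. Define
$$
F_j(x,y)=\frac{\psi(2^jx)-\psi(2^{j+1}x)}{2^jP_{r_j}(x)}\,\Psi(2^jy).
$$
On the support of the numerator, $C^{-1}\leq2^j|x|\leq1$ and $C^{-1}\leq r_j|x|\leq2$. There the denominator, as a function of $2^jx$, is bounded away from zero and has bounded derivatives. Thus $F_j$ is a bump of height $1$ at frequency $2^j$, and
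$$
P_{r_j}\partial_yF_j=H_j,\qquad g(F_j)=-F_j .
$$

Put $\eps_j=2^{-j\delta/2}$. By Lemma~\ref{lem.bump}, a bump of height $1$ at frequency $2^j$ has norm at most $C\eps_j^2$. Hence the series
$$
f=\sum_l\frac{\eps_l}{r_l}U^{r_l},\qquad\beta=\frac i4\sum_j\frac1{\eps_j}\,\sh^{-r_j-1}(F_j)\,g
$$
converge absolutely in $A^1$ and $A^0g$, respectively. We claim that, for all $l,j$,
\begin{equation}\label{C1}
\|\sin x\,F_j\|_1\leq C\eps_j^2,\qquad\|r_l^{-1}\sin(r_lx)\,F_j\|_1\leq C\eps_j^2 .
\end{equation}
The first function, and the second one for $l\leq j$, are bumps of height $2^{-j}$ at frequency $2^j$, so Lemma~\ref{lem.bump} applies. For $l>j$ the second norm is at most $C(\|F_j\|+r_l^{-1}\|F_j\|_1)\leq C\eps_j^2$. By \eqref{C1}, the series for $[\beta,U]$ and $[\beta,f]$ converge absolutely in $A^1g$; they are dominated by $C\sum\eps_j$ and $C\sum\eps_l\eps_j$. Therefore $c=c(\beta,f)$ is a cycle over $S$. It is a sum of four elementary tensors, and by \eqref{element},
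\begin{equation}\label{total}
\pi(c)=\sum_{l,j}\frac{\eps_l}{\eps_j}\,\sh^{r_l-r_j}\big(P_{r_l}\partial_yF_j\,\gamma-iQ_{r_l}\langle dx,dF_j\rangle\big)\,g .
\end{equation}

{\em Step 4: removing the unwanted terms.} Consider the functions $P_{r_l}\partial_yF_j$ and $Q_{r_l}\langle dx,dF_j\rangle$. For $l\leq j$ they are bumps of height $1$ at frequency $2^j$, since $\sin x$ and $r_l^{-1}\sin r_lx$ are of size $2^{-j}$ on the support of $F_j$. For $l>j$ each of them is a sum of two such bumps multiplied by $U^{\pm r_l}$. In all cases the support lies in the strip $|y|\leq2^{-j}$.

The terms of \eqref{total} with $l=j$ add up to $\sum_jH_j\gamma g-iwg$, where $w=\sum_jQ_{r_j}\langle dx,dF_j\rangle$. The element $w$ is admissible by Lemma~\ref{lem.bump}, so $w\in\Omega^2(A^1)$. Since $Q_r$ is odd and the first derivatives of $F_j$ are even, $g(w)=-w$. Hence $wg=\frac12[w,g]\in\Or_2(S)$ by \eqref{boundaries}.

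Now let $l\neq j$. By \eqref{separation}, $\sh^{r_l-r_j}$ moves the strip to a region in which $|\sin y|\geq C^{-1}j^{-2}$. Dividing a bump of height $1$ at frequency $2^j$ supported there by $\sin y$ gives a bump of height $j^2$. Consequently the $(l,j)$ term of \eqref{total} has the form $\sin y\,(a_{l,j}\gamma+a'_{l,j})g$, where
$$
\|a_{l,j}\|\leq Cj^2\eps_l\eps_j,\qquad\|a_{l,j}\|_1\leq C\,2^{\max(l,j)}j^2\eps_l\eps_j,
$$
and the same bounds hold for $a'_{l,j}$. Taking $\rho<\delta/2$ we see that $\sum a_{l,j}$ and $\sum a'_{l,j}$ are admissible. By Lemma~\ref{lem.adm}, the sum of all the terms with $l\neq j$ lies in $\Or_2(S)$.

We have shown that $\sum_jH_j(x,y)\gamma g\in\Or_2(S)$. Exchanging $x$ and $y$ only changes the flat metric and the signs of $\theta$ and $\gamma$, so the same argument gives $\sum_jH_j(y,x)\gamma g\in\Or_2(S)$. By \eqref{HH} and \eqref{telescope}, $\chi_{j_0}\gamma g\in\Or_2(S)$, and Lemma~\ref{lem.reduction} completes the proof.
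\end{proof}

\begin{remark}
Two questions are not decided here. We do not know whether the pillow is $C^1$-orientable when $\theta$ is a Liouville number. Also, the non-existence results concern the isospectral Dirac operators, for all invariant metrics; they make no assertion about unrelated spectral triples over the same algebras.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFLS} J.~Alev, M.A.~Farinati, T.~Lambre and A.L.~Solotar, {\em Homologie des invariants d'une alg\`ebre de Weyl sous l'action d'un groupe fini}, J. Algebra {\bf 232} (2000), 564--577.

\bibitem{BG} R.A.~Brandt and O.W.~Greenberg, {\em Generalized Bose operators in the Fock space of a single Bose operator}, J. Math. Phys. {\bf 10} (1969), 1168--1176.

\bibitem{BEEK} O.~Bratteli, G.A.~Elliott, D.E.~Evans and A.~Kishimoto, {\em Non-commutative spheres I}, Internat. J. Math. {\bf 2} (1991), 139--166.

\bibitem{Brz} T.~Brzezi\'nski, {\em On the smoothness of the noncommutative pillow and quantum teardrops}, SIGMA {\bf 10} (2014), 015.

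\bibitem{BS} T.~Brzezi\'nski and A.~Sitarz, {\em Smooth geometry of the noncommutative pillow, cones and lens spaces}, J. Noncommut. Geom. {\bf 11} (2017), 413--449; arXiv:1410.6587.

\bibitem{Con:gra} A.~Connes, {\em Gravity coupled with matter and the foundation of non-commutative geometry}, Comm. Math. Phys. {\bf 182} (1996), 155--176.

\bibitem{Con:spe} A.~Connes, {\em On the spectral characterization of manifolds}, J. Noncommut. Geom. {\bf 7} (2013), 1--82.

\bibitem{CDV} A.~Connes and M.~Dubois-Violette, {\em Noncommutative finite-dimensional manifolds. I. Spherical manifolds and related examples}, Comm. Math. Phys. {\bf 230} (2002), 539--579.

\bibitem{CL} A.~Connes and G.~Landi, {\em Noncommutative manifolds, the instanton algebra and isospectral deformations}, Comm. Math. Phys. {\bf 221} (2001), 141--159.

\bibitem{CET} P.~Constantin, W.~E and E.S.~Titi, {\em Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. {\bf 165} (1994), 207--209.

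\bibitem{Moyal} V.~Gayral, J.M.~Gracia-Bond\'{\i}a, B.~Iochum, T.~Sch\"ucker and J.C.~V\'arilly, {\em Moyal planes are spectral triples}, Comm. Math. Phys. {\bf 246} (2004), 569--623.

\bibitem{Lod} J.-L.~Loday, {\em Cyclic Homology}, 2nd ed., Springer, Berlin, 1998.

\bibitem{Obl} A.~Oblomkov, {\em Double affine Hecke algebras of rank 1 and affine cubic surfaces}, Int. Math. Res. Not. (2004), no.~18, 877--912.

\bibitem{OS} P.~Olczykowski and A.~Sitarz, {\em Real spectral triples over noncommutative Bieberbach manifolds}, arXiv:1301.2240.

\bibitem{Qud} S.~Quddus, {\em Hochschild and cyclic homology of the crossed product of algebraic irrational rotational algebra by finite subgroups of $SL(2,\ZZ)$}, J. Algebra {\bf 447} (2016), 322--366.

\bibitem{RV} A.~Rennie and J.C.~V\'arilly, {\em Orbifolds are not commutative geometries}, J. Aust. Math. Soc. {\bf 84} (2008), 109--116; arXiv:math/0703719.

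\bibitem{Rie} M.A.~Rieffel, {\em Deformation quantization for actions of $\RR^d$}, Mem. Amer. Math. Soc. {\bf 106} (1993), no.~506.

\bibitem{Wal} S.G.~Walters, {\em Projective modules over the non-commutative sphere}, J. London Math. Soc. {\bf 51} (1995), 589--602.

\end{thebibliography}

\end{document}
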